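\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bom}{\vec{\omega}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}

\begin{center}
{\Large\bf Note About Existence and Closed Form of\\[2mm]
Relational Particle Actions}
\end{center}
\begin{center}
Claude\\
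Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when gauging translations and rotations in an $N$-particle
action leads to a Lagrangian without auxiliary modes, and when this
Lagrangian can be written down. For $N\geq4$ particles with positive masses
and arbitrary analytic kinetic terms, it is expressible by radicals,
elementary functions and integrals if and only if every kinetic term is
Newtonian. The bound on $N$ is sharp. For the square root action a closed
form exists for two particles and for no larger number, whatever the masses.
We also show that for $N\geq5$ a smooth relational Lagrangian exists at all
non-collinear configurations if and only if the kinetic Hamiltonian has
definite Hessian on the space of zero total momentum.
\end{abstract}

\section{Introduction and Summary}

In relational mechanics the Lagrangian is required to be invariant under
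translations and rotations with time dependent parameters \cite{BB}. For the
Newtonian kinetic energy such a Lagrangian is known explicitly
\cite{LBK,Ferraro}. Recently Kluso\v{n} \cite{Kluson} extended the
construction to
\begin{equation}\label{L}
L=\sum_{i=1}^N f_i(\bv_i^2)-V(\bx_{ij}) \ , \qquad
\bv_i=\dot\bx_i \ , \quad \bx_{ij}=\bx_i-\bx_j \ ,
\end{equation}
with general functions $f_i$. His main example is the square root term
$f_i(s)=-m_i\sqrt{1-s}$. He found a gauge invariant Lagrangian that contains
auxiliary modes. Its Hamiltonian is the original one supplemented by the
first class constraints $\sum\bp_i\approx0$ and
$\sum\bx_i\times\bp_i\approx0$. The auxiliary modes are eliminated from the
Lagrangian only in principle, and the outcome is described as very
complicated. This leaves open for which actions the elimination can be done
explicitly, and for which it can be done globally at all. These are the two
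questions that we address.

Let us formulate the results. We write $x=(\bx_i)$, $v=(\bv_i)$,
$\xi=(\bu,\bom)$ and
\begin{equation}\label{F}
F(x,v;\xi)=\sum_i f_i(\bw_i^2) \ , \qquad
w=v-A_x\xi \ , \qquad (A_x\xi)_i=\bu+\bom\times\bx_i \ .
\end{equation}
Suppose that the $f_i$ are real analytic near $0$ and that
$m_i=2f_i'(0)>0$. For non-collinear $x$ and small $v$ the function $F$ has a
unique critical point $\xi$ near $0$. We denote the critical value by
$\mT(x,v)$. Then $\mT-V$ is the Lagrangian of \cite{Kluson} with the auxiliary
modes integrated out, as we recall in section \ref{second}.

We say that a function of $z=(x,v)$ has \emph{closed form} if its germ at some
point belongs to a field of meromorphic germs
$\CC(z,\theta_1,\dots,\theta_l)$, where for each $a$ the first derivatives
either of $\theta_a$ or of $\log\theta_a$ all belong to
$\CC(z,\theta_1,\dots,\theta_{a-1})$. This is representability by quadratures
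in the sense of \cite{Khov}. It allows arithmetic operations, radicals,
exponentials, logarithms, trigonometric functions, their inverses and
indefinite integrals, nested to any finite depth.

\begin{theorem}\label{T1}
Let the $f_i$ be any fixed functions as above.
\begin{itemize}
\item[(a)] For $N\geq4$, $\mT$ has closed form if and only if
$f_i(s)=f_i(0)+\frac12m_is$ for all $i$.
\item[(b)] Let $N=3$ and $f_i=m_if$, where
$f=f(0)+\frac12s+\kappa s^2+\lambda s^3+\dots$ and $\lambda\neq8\kappa^2$.
Then $\mT$ has no closed form. The square root action has a closed form for
$N=2$ and for no $N\geq3$, for all positive masses.
\item[(c)] There is a non-Newtonian system with $N=3$ for which $\mT$ is
expressible by radicals. Hence the bound in (a) is sharp.
\end{itemize}
\end{theorem}

The negative statements also hold in the presence of velocity dependent
interactions such as those of the Darwin and Einstein--Infeld--Hoffmann
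Lagrangians, see section \ref{fifth}. We do not classify all the solvable
systems with $N=3$.

For the second question let $K(p)$ be any smooth function on $\RR^{3N}$ that
is invariant under simultaneous rotations of the $\bp_i$. It need not be a sum
of one particle terms. The constraint spaces are
\begin{equation}
C=\Big\{p:\sum_i\bp_i=0\Big\} \ , \qquad
C_x=\Big\{p\in C:\sum_i\bx_i\times\bp_i=0\Big\}
=(\mathrm{Im}\,A_x)^\perp \ .
\end{equation}
A \emph{relational Lagrangian for $K$} is a smooth function $\mT(x,v)$ on an
open set, whose Legendre transform is $K$ with these constraints. This means
that for all non-collinear $x$, all $p\in C_x$ and all $\xi$,
\begin{equation}\label{Leg}
\frac{\partial\mT}{\partial v}=p \ , \quad \mT=p\cdot v-K(p)
\qquad\text{at}\qquad v=\nabla K(p)+A_x\xi \ .
\end{equation}

\begin{theorem}\label{T2}
For $N\geq3$ a relational Lagrangian for $K$ exists if and only if the Hessian
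$K''(p)$ is definite on $C_x$ for all non-collinear $x$ and all $p\in C_x$.
For $N\geq5$ it exists if and only if $K''(p)$ is definite on $C$ for all
$p\in C$.
\end{theorem}

Thus the statement of \cite{Kluson} that any action can be gauged is true
globally, and without auxiliary modes, exactly under a convexity (or
concavity) condition.

Let us say what is taken from earlier work. Extremizing (\ref{F}) is the best
matching of Barbour and Bertotti \cite{BB,Gryb}. It is also Routh reduction at
zero momentum, which is known for general Lagrangians under a regularity
assumption \cite{CM,LCV}. The sufficiency in Theorem \ref{T2} is therefore
standard, and our contribution is the necessity. Anderson \cite{Anderson}
remarks that solving the best matching equations is often an impasse. Alba,
Lusanna and Pauri \cite{ALP} considered relativistic particles with only the
translations removed, and stated that the Lagrangian has closed form only for
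two equal masses. We know of no earlier impossibility theorem for best
matching, nor of a classification of kinetic terms. Galois theory was applied
to a geometric minimization problem by Bajaj \cite{Bajaj}. The use of
monodromy to exclude quadratures is due to Ritt and Khovanskii, see
\cite{Khov}. The new step is to locate the obstruction near complex
configurations where the Newtonian inertia tensor degenerates. There it is
governed by the first few Taylor coefficients of the $f_i$.

In section \ref{second} we derive a criterion for the absence of a closed
form. Section \ref{third} applies it to the square root action. Section
\ref{fourth} contains the Hamiltonian analysis and proves Theorem \ref{T2}.
Section \ref{fifth} treats general $f_i$ and completes the proof of Theorem
\ref{T1}.

\section{Relational Action Without Auxiliary Modes}\label{second}

Up to the normalization of the auxiliary modes $\mu_i,a_i$, the gauged kinetic
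term of \cite{Kluson} is
\begin{equation}\label{LK}
\frac{1}{4\mathcal M}\sum_{i,j}\mu_i\mu_j\dot\bx_{ij}^2
-\frac12\bJ\cdot\bI^{-1}\cdot\bJ
+\sum_i\Big[f_i(a_i)-\frac12\mu_ia_i\Big] \ .
\end{equation}
Here $\mathcal M$, $\bJ$ and $\bI$ are the total mass, the intrinsic angular
momentum and the inertia tensor computed with the masses $\mu_i$. The first
two terms are the critical value of $\frac12\sum\mu_i\bw_i^2$ with respect to
$\xi$ \cite{LBK,Ferraro}. If we restore $\xi$ and vary $\mu_i,a_i$ first, we
get $a_i=\bw_i^2$, $\mu_i=2f_i'(\bw_i^2)$ and recover $F$. So the critical
value of (\ref{LK}) is $\mT$. For Newtonian $f_i$ we have $\mu_i=m_i$ and
$\mT$ is rational, which is the ``if'' part of Theorem \ref{T1}(a).

From now on we drop the constants $f_i(0)$ and allow complex variables, with
all scalar products bilinear. We denote the alternating group on $D$ letters
by $\Alt_D$. The following lemma is a version of the Ritt--Khovanskii
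obstruction, which we prove in the form that we need.

\begin{lemma}\label{mon}
Let $g_1,\dots,g_D$, $D\geq5$, be distinct holomorphic germs at a point $z_*$.
Suppose that analytic continuation along finitely many loops permutes them by
a group containing $\Alt_D$. Then no germ $g$ that continues to $g_1$ along
some path has closed form.
\end{lemma}

\begin{proof}
Assume that $g\in\CC(z,\theta_1,\dots,\theta_l)$. We first continue the
$\theta_a$ along the path. Suppose that $\theta_1,\dots,\theta_{a-1}$ have been
continued. The poles of the derivatives of $\theta_a$, or of $\log\theta_a$,
have real codimension two. After a small displacement the path avoids them,
and $\theta_a$ is continued by integration. A small displacement of $z_*$ does
not affect the hypotheses. So we may assume that $g=g_1$ and that all
$\theta_a$ are germs at $z_*$.

Let $\mK_0$ be the field of meromorphic germs at $z_*$ that continue along
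each loop and return to themselves. It contains $\CC(z)$ and is closed under
differentiation, and so is $\mK_a=\mK_0(\theta_1,\dots,\theta_a)$. The
polynomial $\prod_b(X-g_b)$ has coefficients in $\mK_0$. The loops act as
automorphisms of its splitting field, so its Galois group contains $\Alt_D$.

This remains true when we pass from $\mK_{a-1}$ to $\mK_a$. If $\theta_a$ is
transcendental, the Galois group does not change. Let $\theta_a$ be algebraic
of degree $d$. If its derivatives are in $\mK_{a-1}$, then
$\theta_a-\frac1d\mathrm{Tr}\,\theta_a$ is constant and $\mK_a=\mK_{a-1}$. If
its logarithmic derivatives are in $\mK_{a-1}$, then
$\theta_a^d/\mathrm{Norm}\,\theta_a$ is constant and the extension is cyclic.
The Galois group is then replaced by a normal subgroup with cyclic quotient.
This subgroup still contains $\Alt_D$, because $\Alt_D$ is its own commutator
subgroup. Hence the polynomial is irreducible over $\mK_l$, which contradicts
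$g_1\in\mK_l$.
\end{proof}

Fix a ball $B\subset\CC^3$ about $0$ on which each $f_i(\bw^2)$ is holomorphic,
has injective gradient and satisfies $f_i'(\bw^2)\neq0$. We call a complex
configuration $x_*$ \emph{obstructing} if the following two conditions hold.
\begin{itemize}
\item[(i)] $F(x_*,0;\xi)$ has $D\geq5$ nondegenerate critical points, one of
which is $\xi=0$.
\item[(ii)] As $v$ runs along certain finitely many loops based at $0$, these
points continue as nondegenerate critical points with all $\bw_i\in B$, and
they are permuted by a group containing $\Alt_D$.
\end{itemize}

\begin{lemma}\label{crit}
If an obstructing configuration exists, then $\mT$ has no closed form.
\end{lemma}

\begin{proof}
At $v=0$ the point $\xi=0$ is critical for every $x$, with Hessian
$\sum m_i(A_x\xi)_i^2$. This form is degenerate on a proper algebraic subset of
$\CC^{3N}$. The complement is connected and contains $x_*$ and the real
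non-collinear configurations. By the implicit function theorem, $\mT$
continues along a path in this complement to the critical value $g_1$ that
belongs to $\xi=0$ at $(x_*,0)$.

Let $g_1,\dots,g_D$ be the critical values at the $D$ points, as germs in
$(x,v)$. The derivatives $\partial g_b/\partial\bv_i=2f_i'(\bw_i^2)\bw_i$
determine the $\bw_i\in B$. These determine $\xi$, since $A_{x_*}$ is injective
by the nondegeneracy at $\xi=0$. So the germs are distinct and Lemma \ref{mon}
applies.
\end{proof}

We shall use two elementary facts repeatedly. First, nondegenerate critical
points that are continued along finitely many loops survive any sufficiently
small holomorphic perturbation of the function, and undergo the same
permutations. This follows from the implicit function theorem and compactness.
Second, the roots of
\begin{equation}\label{tri}
t^D+t=j
\end{equation}
are simple at $j=0$, and loops in the $j$ plane permute them by the full
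symmetric group. Indeed, $t^D+t$ has $D-1$ simple critical points with distinct
critical values $(1-1/D)t$. The monodromy group is thus transitive and
generated by transpositions. The loops can be chosen to avoid any finite set of
nonzero values of $j$.

\section{Square Root Kinetic Term}\label{third}

We begin with $N=2$, where the rotation about $\bx_{12}$ acts trivially and is
omitted. A rigid motion removes the components of $\bw_1,\bw_2$ orthogonal to
$\bx_{12}$. With $r=|\bx_{12}|$ we are left with the minimum of
$-m_1\sqrt{1-t^2}-m_2\sqrt{1-(\dot r-t)^2}$ over $t$. It is attained at a root of
\begin{equation}
m_1^2t^2\big[1-(\dot r-t)^2\big]=m_2^2(\dot r-t)^2(1-t^2) \ .
\end{equation}
This equation has degree at most four, so $\mT$ is expressible by radicals for
all masses.

Now let $N=3$ and $f_i=m_if$ as in Theorem \ref{T1}(b). The square root action
has $\kappa=\frac18$ and $\lambda=\frac1{16}\neq8\kappa^2$. Put $M=\sum m_i$ and
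choose a nonzero complex solution of
\begin{equation}\label{rho}
\sum_im_i\rho_i=0 \ , \qquad \sum_im_i\rho_i^2=0 \ .
\end{equation}
Since the masses are positive, the vanishing of one $\rho_i$ would force all of
them to vanish. Hence $\Pi=\rho_1\rho_2\rho_3\neq0$, and we can rescale $\rho$
so that
\begin{equation}\label{norm}
M\Pi(\lambda-8\kappa^2)=\frac16 \ .
\end{equation}
By (\ref{rho}), $\sum m_iP(\rho_i)=MP(0)$ for every polynomial $P$ of degree at
most two. Applying this to $(t-\rho_j)(t-\rho_l)$ and to
$t^3-\prod_i(t-\rho_i)$ gives
\begin{equation}\label{id}
m_i(\rho_i-\rho_j)(\rho_i-\rho_l)=M\rho_j\rho_l \ , \qquad
\sum_im_i\rho_i^3=M\Pi \ ,
\end{equation}
where $\{i,j,l\}=\{1,2,3\}$.

Every complex symmetric $2\times2$ matrix is the Gram matrix of two vectors in
$\CC^2$. So there are vectors $\ba_i$ in the complex plane orthogonal to
$\be_3$ with $\sum m_i\ba_i=0$ and $\ba_i^2=\rho_i$. Let
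$\bb=\sum m_i\rho_i\ba_i$. Any three vectors with $\sum\by_i=0$ obey
$(\sum c_i\by_i)^2=\sum_i\by_i^2(c_i-c_j)(c_i-c_l)$, as one sees from
$2\by_i\cdot\by_j=\by_l^2-\by_i^2-\by_j^2$. For $\by_i=m_i\ba_i$ and
$c_i=\rho_i$ this and (\ref{id}) yield
\begin{equation}\label{b2}
\bb^2=\sum_im_i\rho_i\,M\rho_j\rho_l=M^2\Pi \ .
\end{equation}
Finally we choose non-collinear $\ba_i'$ in the same plane with
$\sum m_i\ba_i'=0$ and $\sum m_i\ba_i\cdot\ba_i'=\frac12$. A generic centered
triangle satisfies this after rescaling.

Consider the family
\begin{equation}
\bx_i=\ba_i+\epsilon^4\ba_i' \ , \quad
\bv_i=2\epsilon^5j\,\be_3\times\ba_i' \ , \quad
\bom=\epsilon\,\Omega\,\be_3 \ , \quad
\bu=\epsilon^3\be_3\times\bU \ ,
\end{equation}
where $\bU$ lies in the plane and $j$ is a complex parameter. Then
\begin{equation}
\bw_i^2=(\epsilon\Omega\bx_i+\epsilon^3\bU-2\epsilon^5j\ba_i')^2
=\epsilon^2\Omega^2\rho_i+2\epsilon^4\Omega\,\bU\cdot\ba_i+O(\epsilon^6) \ .
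\end{equation}
We use the first expression in the Newtonian part of $F$, together with
$\sum m_i\bx_i=0$ and $\sum m_i\bx_i^2=\epsilon^4+O(\epsilon^8)$, and the
second in the remaining part. The terms of order $\epsilon^2$ and $\epsilon^4$
cancel by (\ref{rho}), and we obtain
\begin{equation}\label{model3}
\epsilon^{-6}F=\frac12\Omega^2-j\Omega+\frac M2\bU^2
+4\kappa\Omega^3\,\bU\cdot\bb+\lambda M\Pi\,\Omega^6+O(\epsilon^2) \ .
\end{equation}
The left side is holomorphic at $\epsilon=0$ for bounded $j,\Omega,\bU$.

At $\epsilon=0$ the equation for $\bU$ gives $\bU=-4\kappa\Omega^3\bb/M$. By
(\ref{b2}) and (\ref{norm}) the function (\ref{model3}) then becomes
$\frac16\Omega^6+\frac12\Omega^2-j\Omega$. Its critical points solve
\begin{equation}
\Omega^5+\Omega=j \ ,
\end{equation}
which is (\ref{tri}) with $D=5$. For small $\epsilon\neq0$ these five points
persist with the same monodromy, and all $\bw_i$ lie in $B$. At $j=0$ one of
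them is $\xi=0$.

It remains to include the variables $u_3,\omega_1,\omega_2$. Since $x$ and $v$
are planar, $F$ is even under their simultaneous change of sign. So the five
points are critical in all six variables, and the Hessian is block diagonal.
The new block is
\begin{equation}
\sum_{i=1}^3 2f_i'(\bw_i^2)\big(u_3+\omega_1x_{i2}-\omega_2x_{i1}\big)^2 \ .
\end{equation}
It is nondegenerate when the triangle $x$ has nonzero area. The area is a
polynomial in $\epsilon$ whose leading coefficient is the area of the triangle
$\ba'$, so it is nonzero for small $\epsilon\neq0$. Therefore $x$ is
obstructing, and $\mT$ has no closed form. This proves Theorem \ref{T1}(b) for
$N\leq3$. The square root action with $N\geq4$ is covered by part (a).

\section{Hamiltonian Formalism}\label{fourth}

In this section all variables are real and we prove Theorem \ref{T2}. The
conditions (\ref{Leg}) determine $\mT$ uniquely at the points where they are
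imposed. They also make it gauge invariant, since a time dependent Euclidean
motion rotates $p$ and changes $\xi$.

Suppose first that $K''$ is definite on each $C_x$. The orthogonal projection
of $\nabla K(p)$ to $C_x$ is the gradient of a function with definite Hessian on
this vector space. It is thus an injective local diffeomorphism of $C_x$.
Consequently $(x,p,\xi)\mapsto(x,\nabla K(p)+A_x\xi)$, with $p\in C_x$, is a
diffeomorphism onto an open set. There we define $\mT=p\cdot v-K(p)$. At fixed
$x$ we have $d\mT=p\cdot dv+A_x\xi\cdot dp=p\cdot dv$, which is (\ref{Leg}).

Conversely, suppose that $\mT$ exists. Differentiating the first equation in
(\ref{Leg}) with respect to $\xi$ and along $q\in C_x$ we get
\begin{equation}
\mT_{vv}A_x=0 \ , \qquad \mT_{vv}K''(p)\,q=q \ .
\end{equation}
If $q$ is in the kernel of $K''(p)|_{C_x}$, then $K''(p)q\in\mathrm{Im}\,A_x$
and so $q=0$. Thus $K''(p)|_{C_x}$ is nondegenerate. The collinear
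configurations have codimension $2N-4\geq2$, so the non-collinear ones form a
connected set. The pairs $(x,p)$ with $p\in C_x$ form a vector bundle over it.
Hence the signature of $K''(p)|_{C_x}$ is constant, and it is enough to find it
at $p=0$.

On $C$ we use $\bq_1,\dots,\bq_{N-1}$ as coordinates. The angular momentum is
$\sum_a\br_a\times\bq_a$ with $\br_a=\bx_a-\bx_N$. By rotational invariance
$K''(0)|_C=\sum c_{ab}\,\bq_a\cdot\bq_b$. A linear change of the $\bq_a$, with
the contragredient change of the $\br_a$, brings this to the form
$\sum c_a\bq_a^2$ with $c_a\in\{0,\pm1\}$. If it is not definite, we can
arrange that either $c_1=0$ or $c_1=-c_2=1$. Take the non-collinear
configuration with $\br_1=\be_1$, $\br_2=\be_2$ and all other $\br_a=0$.
\begin{itemize}
\item If $c_1=0$, the vector $q=(\be_1,0,\dots,0)$ lies in $C_x$ and in the
kernel.
\item If $c_1=-c_2=1$, the vector $q=(\be_2,\be_1,0,\dots,0)$ lies in $C_x$.
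Its pairing with any $q'\in C_x$ is
$\be_2\cdot\bq_1'-\be_1\cdot\bq_2'=\be_3\cdot\sum_a\br_a\times\bq_a'=0$.
\end{itemize}
Both cases contradict nondegeneracy. So $K''(0)$ is definite on $C$, and
$K''(p)|_{C_x}$ is definite with the same sign everywhere. This proves the
first statement of the theorem.

Now let $N\geq5$ and take any $p,q\in C$. The conditions $p,q\in C_x$ are six
linear equations for the $(N-1)\times3$ matrix $(\br_a)$. Their solution space
has dimension at least $3N-9>N-1$. In a linear space of matrices of rank at
most one, all members have a common row direction or a common column
direction, so its dimension is at most $\max(N-1,3)=N-1$. Hence some solution
has rank at least two, that is, it is non-collinear. It follows that
$q\cdot K''(p)q$ has the same strict sign for all $p\in C$ and all nonzero
$q\in C$. The converse is immediate from $C_x\subset C$, and Theorem \ref{T2}
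is proved.

For example, let $K=\sum h(\bp_i)$ describe $N\geq5$ identical particles. The
choice $p=(\bp,\bp,-2\bp,0,\dots)$, $q=(\bq,-\bq,0,\dots)$ shows that a
relational Lagrangian exists if and only if $h''$ is definite everywhere. As
another example, take Newtonian terms with masses $1,1,-1,\dots$. The original
Lagrangian is regular and of the form (\ref{L}). However $K''$ is positive on
$(\bq,-\bq,0,\dots)$ and negative on $(\bq,\bq,-2\bq,0,\dots)$, so no
relational Lagrangian exists on all non-collinear configurations.

\section{General Case}\label{fifth}

We turn to Theorem \ref{T1}(a). Let $N\geq4$ and assume that some $f_i$ is not
Newtonian. Then there is $k\geq2$ such that
\begin{equation}
f_i(s)=\frac12m_is+\kappa_is^k+O(s^{k+1}) \ ,
\end{equation}
where the $\kappa_i$ are not all zero. On the space
$E=\{n\in\CC^N:\sum m_in_i=0\}$ we use the nondegenerate bilinear form
$\langle n,n'\rangle=\sum m_in_in_i'$.

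\begin{lemma}\label{null}
There is $n\in E$ with $\langle n,n\rangle=0$ and
$\sum\kappa_in_i^{2k}\neq0$.
\end{lemma}

\begin{proof}
Put $d=2k$ and suppose that $\sum\kappa_in_i^d$ vanishes on the null cone of
$E$. Select four indices, one of which has $\kappa_i\neq0$. Let $l$ be any of
them, let $S$ be the set of the other three, and put $M_S=\sum_{i\in S}m_i$.
There is a nonzero null vector $n\in E$ supported on $S$, and as in
(\ref{rho}) none of its three components vanishes. The cone is smooth at $n$,
so there are multipliers $\alpha,\beta$ with
\begin{equation}
\kappa_in_i^{d-1}=\alpha m_in_i+\beta m_i \qquad\text{for all } i \ .
\end{equation}
The equation with $i=l$ gives $\beta=0$. Hence $\kappa_in_i^{d-2}=\alpha m_i$
for $i\in S$.

The function $\frac1d\sum\kappa_in_i^d-\frac\alpha2\langle n,n\rangle$ vanishes
on the cone and has zero gradient at $n$. Its Hessian therefore vanishes on
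tangent vectors of the cone. One such vector has $t_i=1$ for $i\in S$,
$t_l=-M_S/m_l$ and all other components zero. We get
\begin{equation}
0=\sum_i\big[(d-1)\kappa_in_i^{d-2}-\alpha m_i\big]t_i^2
=\alpha M_S\Big(d-2-\frac{M_S}{m_l}\Big) \ .
\end{equation}
If one $\kappa_i$ with $i\in S$ is nonzero, then $\alpha\neq0$. In that case all
three are nonzero and $M_S=(d-2)m_l$. By varying $l$ we conclude that all four
$\kappa_i$ are nonzero, and then that $M_S=(d-2)m_l$ for all four choices of
$l$. The sum of these relations gives $3=d-2$, which is impossible for even $d$.
\end{proof}

We rescale $n$ so that $\sum\kappa_in_i^{2k}=\frac1{2k}$. Since $\dim E\geq3$,
there are $n',y\in E$ with
\begin{equation}
\langle n,n'\rangle=\langle y,y\rangle=1 \ , \qquad
\langle n',n'\rangle=\langle y,n\rangle=\langle y,n'\rangle=0 \ .
\end{equation}
With $\eta=\epsilon^{k-1}$ we set
\begin{align}
\bx_i&=\eta\,y_i\,\be_1+\Big(n_i+\frac12\eta^2n_i'\Big)\be_3 \ , &
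\bv_i&=\epsilon\eta^2n_i'\,(j_2\be_1-j_1\be_2) \ , \nonumber\\
\bom&=\epsilon\,\vec\Omega \ , & \bu&=\epsilon\eta\,\bU \ .
\end{align}
The sums $\sum m_i\bx_i$, $\sum m_i\bv_i$ and $\sum m_i\bv_i^2$ vanish. The
Newtonian inertia tensor and angular momentum are exactly
\begin{equation}
\bI=\eta^2\,\mathrm{diag}(1,2,1) \ , \qquad
\sum_im_i\bx_i\times\bv_i=\epsilon\eta^2(j_1\be_1+j_2\be_2) \ .
\end{equation}
Moreover $\bw_i^2=\epsilon^2[n_i^2\sigma+O(\epsilon)]$, where
$\sigma=\Omega_1^2+\Omega_2^2$. Since $\epsilon^2\eta^2=\epsilon^{2k}$, we find
with $M=\sum m_i$
\begin{equation}\label{modelN}
\epsilon^{-2k}F=\frac M2\bU^2
+\frac12\big(\Omega_1^2+2\Omega_2^2+\Omega_3^2\big)
+\frac{\sigma^k}{2k}-j_1\Omega_1-j_2\Omega_2+O(\epsilon) \ .
\end{equation}
This is again holomorphic at $\epsilon=0$. The critical points at $\epsilon=0$
satisfy $\bU=0$, $\Omega_3=0$ and
\begin{equation}\label{eqs}
(\sigma^{k-1}+1)\Omega_1=j_1 \ , \qquad (\sigma^{k-1}+2)\Omega_2=j_2 \ .
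\end{equation}
All details of the kinetic terms except the number $k$ have disappeared.

If $k\geq3$, we take $j_2=\Omega_2=0$. Then $\Omega_1$ solves (\ref{tri}) with
$D=2k-1\geq5$. The Hessian is diagonal, and its entry in the direction
$\Omega_2$ is $\Omega_1^{2k-2}+2$. This vanishes only for finitely many nonzero
values of $j_1$, which the loops can avoid. We thus have $D$ nondegenerate
critical points that are permuted by the full symmetric group.

If $k=2$, we consider the map $(\Omega_1,\Omega_2)\mapsto(j_1,j_2)$ defined by
(\ref{eqs}). These equations imply
\begin{equation}
\sigma(\sigma+1)^2(\sigma+2)^2=j_1^2(\sigma+2)^2+j_2^2(\sigma+1)^2 \ .
\end{equation}
So $\sigma$ is bounded when $j_1,j_2$ are. One of $|\sigma+1|$, $|\sigma+2|$ is
at least $\frac12$. Hence one of $\Omega_1,\Omega_2$ is bounded, and then so is
the other. The map is therefore proper. Its fiber over the origin consists of
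the five points
\begin{equation}
(0,0) \ , \qquad (\pm i,0) \ , \qquad (0,\pm i\sqrt2) \ ,
\end{equation}
with Jacobian matrices $\mathrm{diag}(1,2)$, $\mathrm{diag}(-2,1)$ and
$\mathrm{diag}(-1,-4)$. The map is thus a five-sheeted branched covering that
is unbranched over the origin. Its monodromy group is transitive, because
$\CC^2$ is connected. Loops in the line $j_2=0$ permute the three points with
$\Omega_2=0$ as the roots of $\Omega_1^3+\Omega_1=j_1$, that is, in all possible
ways. The order of the group is therefore divisible by $15$. So it contains a
$5$-cycle and a $3$-cycle, and these generate $\Alt_5$.

In both cases the critical points and their permutations persist for small
$\epsilon\neq0$, with all $\bw_i\in B$. At $j_1=j_2=0$ one of them is $\xi=0$.
Hence $x$ is obstructing, and Lemma \ref{crit} proves Theorem \ref{T1}(a).

\medskip

Next we prove part (c). Let particles $1$ and $2$ be Newtonian, put
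$M'=m_1+m_2$, and take
\begin{equation}
f_3(s)=-m_0\sqrt{1-s}-\frac12M's \ , \qquad m_0>M' \ .
\end{equation}
Then $m_3=m_0-M'>0$, and $f_3(\bw^2)$ is strictly convex. Let $\br=\bx_{12}$,
let $\bd$ point from particle $3$ to the center of mass of the other two, and
use $\bw=\bw_3$ in place of $\bu$. We have
\begin{equation}
F=f_3(\bw^2)+\frac{M'}2(\dot\bd+\bw-\bom\times\bd)^2
+\frac{m_1m_2}{2M'}(\dot\br-\bom\times\br)^2 \ .
\end{equation}
At the minimum, the components normal to the triangle vanish in all three
terms. Minimizing over the normal component of $\bom$ then leaves
\begin{equation}
f_3(\bw^2)+\frac{M'}2(w_\parallel+c_1)^2+\frac\gamma2(w_\perp+c_2)^2+c_3 \ ,
\qquad \frac1\gamma=\frac1{M'}+\frac{M'\bd^2}{m_1m_2\br^2} \ .
\end{equation}
Here $w_\parallel,w_\perp$ are the components of $\bw$ in the plane, along and
across $\bd$, and $c_1,c_2,c_3$ are built from $x,v$ by arithmetic operations
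and square roots. With $\nu=m_0/\sqrt{1-\bw^2}$ the remaining equations are
$\nu w_\parallel=-M'c_1$ and $(\nu-M'+\gamma)w_\perp=-\gamma c_2$. Inserting them
into $\bw^2=1-m_0^2/\nu^2$ gives
\begin{equation}
(\nu^2-m_0^2-M'^2c_1^2)(\nu-M'+\gamma)^2=\gamma^2c_2^2\nu^2 \ .
\end{equation}
This is a quartic, so $\mT$ is expressible by radicals. The proof of Theorem
\ref{T1} is complete.

\medskip

We close with two consequences. First, whenever $\mT$ has no closed form, the
auxiliary modes $\mu_i$ in (\ref{LK}) cannot all have closed form either.
Indeed, $\xi$ is rational in $x,v,\mu$, and so are the derivatives
$\partial\mT/\partial\bv_i=\mu_i\bw_i$ and
$\partial\mT/\partial\bx_i=\mu_i\,\bom\times\bw_i$. Closed forms for the
$\mu_i$ would give one for $\mT$ by a single integration.

Second, the obstruction is not removed by velocity dependent forces. Add to
$\sum f_i$ a Euclidean invariant interaction
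$W=\sum_\alpha\phi_\alpha(x)Q_\alpha(v)$, where the sum is finite, the
$Q_\alpha$ are polynomials, and the $\phi_\alpha$ are algebraic functions that
are homogeneous of negative degrees $-d_\alpha$. Under $x\to Rx$,
$\bom\to\bom/R$ the function to be extremized becomes
\begin{equation}
F(x,v;\xi)+\sum_\alpha R^{-d_\alpha}\phi_\alpha(x)\,Q_\alpha(v-A_x\xi) \ .
\end{equation}
Being obstructing is an open condition. So we can move $x_*$ and the path used
in Lemma \ref{crit} off the singular locus of the $\phi_\alpha$. For large $R$
the second term is a small perturbation along this path and along the loops.
The critical points, their permutations and the distinctness of their momenta
all persist. By Lemma \ref{mon}, the relational Lagrangian of widely separated
slow particles has no closed form in all the cases excluded by Theorem
\ref{T1}(a) and (b). The Darwin and Einstein--Infeld--Hoffmann Lagrangians are
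of this type, with $f=\frac12s+\frac18s^2$ and $\lambda=0\neq8\kappa^2$. Their
exact gauged versions therefore have no closed form for any $N\geq3$.

\end{document}
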